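\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{When Are Isospectral Open Systems SUSY Partners?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supersymmetry (SUSY) transformation of a one-dimensional open system preserves its normal and quasinormal modes, except that one mode may be reflected from $\omega$ to $-\omega$. We prove the converse, admitting complex generators, translations and limits of chains, and we determine exactly the tails for which it holds. Consider real $V\in L^2$ with $\int|V|e^{\rho(|x|)}dx<\infty$, where $\rho$ is convex and superlinear. Spectra that agree up to reflections always come from SUSY if and only if $\limsup\rho(x)/(x\log x)=\infty$. The generators can always be chosen to be modes if and only if $\limsup\rho(x)/x^{3/2}=\infty$. The first condition is also necessary and sufficient for every nonzero potential to have quasinormal modes, and for the spectrum to determine the potential on a half-line.
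\end{abstract}

\section{Introduction}

\subsection{Outline}

Let $H=-\partial_x^2+V(x)$. Solutions of $(\partial_t^2+H)\phi=0$ that are outgoing at both ends have a discrete set of complex frequencies, the normal modes (NMs) and quasinormal modes (QNMs). Let $n(\omega)$ be the multiplicity at $\omega$, that is, the size of the Jordan block. For two systems put $\Delta=n-\tilde n$.

Leung, Maassen van den Brink, Suen, Wong and Young \cite{LMSWY} considered potentials $V,\tilde V$ of finite support related by one supersymmetry (SUSY) transformation, with a real nodeless generator at an imaginary frequency $\Omega$. They showed that $\Delta$ vanishes except at $\pm\Omega$, where it takes opposite values. Thus
\begin{equation}\label{index}
\Delta(\omega)=-\Delta(-\omega)\qquad\text{for all }\omega\in\C .
\end{equation}
They concluded that the spectrum need not determine the potential, and they raised the questions of tails and of the half-line. This paper shows that \eqref{index} \emph{characterizes} SUSY, and finds the exact decay needed for this to be true.

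All potentials below are in $L^2(\R)$. We call $V$ \emph{exponentially decaying} if $\int|V|e^{c|x|}dx<\infty$ for some $c>0$, and \emph{superexponential} if this holds for every $c$. A \emph{step} is a transformation
\begin{equation}\label{step}
\tilde V=V+2W',\qquad W=-\Phi'/\Phi,\qquad H\Phi=\Omega^2\Phi ,
\end{equation}
between exponentially decaying, possibly complex, potentials, whose generator $\Phi$ has no nodes. The step is \emph{pure} if $V$ is superexponential and $\Phi$ is purely outgoing or purely incoming at each end. The generator is then an NM, a QNM or a total-transmission mode (TTM). The finite-support transformations of \cite{LMSWY} are pure steps with real generators.

A \emph{chain} is a finite sequence of steps. For real $V$ and $\tilde V$, we say that $\tilde V$ is \emph{SUSY-related} to $V$ if there are chains from $V$ to real potentials $V_k$, and real numbers $\tau_k$, such that
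\begin{equation}\label{related}
V_k(\,\cdot-\tau_k)\to\tilde V\quad\text{in }L^2(\R).
\end{equation}
It is \emph{purely} SUSY-related to $V$ if all the steps can be taken pure.

A \emph{weight} is a convex nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(x)/x\to\infty$. Put
\[
\cV_\rho=\Big\{V\in L^2(\R)\text{ real}:\ \int|V(x)|e^{\rho(|x|)}dx<\infty\Big\}.
\]

\begin{theorem}
Let $\rho$ be a weight.
\begin{enumerate}
\item[(a)] Every SUSY-related pair in $\cV_\rho$ satisfies \eqref{index}.
\item[(b)] Every pair in $\cV_\rho$ that satisfies \eqref{index} is SUSY-related, if and only if
\begin{equation}\label{condlog}
\limsup_{x\to\infty}\frac{\rho(x)}{x\log x}=\infty .
\end{equation}
\item[(c)] Every pair in $\cV_\rho$ that satisfies \eqref{index} is purely SUSY-related, if and only if
\begin{equation}\label{condairy}
\limsup_{x\to\infty}\frac{\rho(x)}{x^{3/2}}=\infty .
\end{equation}
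\end{enumerate}
\end{theorem}

In particular, for finite support or Gaussian tails, SUSY generated by modes accounts for all isospectrality up to translation. Section~\ref{sec:form} sets up the steps, Section~\ref{sec:chains} treats their limits, and Section~\ref{sec:wron} proves that the two conditions suffice. Section~\ref{sec:ex} proves that they are necessary. Its first example is a nonzero real potential, decaying faster than any prescribed $|x|^{-c|x|}$, with no NMs and no QNMs at all. Section~\ref{sec:disc} discusses inversion and exponential tails.

The closest earlier results concern inversion. For finite support, Zworski \cite{Zworski} studied isospectral even potentials, and Korotyaev \cite{KorLine} parametrized the isospectral sets by signs attached to the zeros of the reflection coefficient; see also \cite{Bledsoe}. On the half-line, uniqueness is known for finite support and for tails $O(e^{-x^p})$ with $p>1$ \cite{KorHalf,BKW,MSW}. These arguments use Hadamard factorization, so they need a Wronskian of finite order. Under \eqref{condlog} no such bound is available.

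Several ideas below are borrowed. The closure of a SUSY orbit was studied by McKean \cite{McKean}, and Proposition~\ref{prop:T} is a version, with bound states and $L^2$ convergence, of his description of the scattering case. Reflecting the zeros of an entire function is classical in phase retrieval \cite{Walther,JKP}. The rate $x\log x$ also governs Ostrovskii's extension of the Titchmarsh convolution theorem \cite{Ostrovskii}, and the exponent $3/2$ governs unique continuation for the KdV equation \cite{EKPV}.

\subsection{Quasinormal modes}

We recall some standard scattering theory \cite{DT,Marchenko}. Let $f(\omega,x)$ and $g(\omega,x)$ solve $H\phi=\omega^2\phi$, with $f\sim e^{-i\omega x}$ as $x\to-\infty$ and $g\sim e^{i\omega x}$ as $x\to+\infty$. For exponentially decaying $V$ they continue analytically to a half-plane $\im\omega>-c$. For superexponential $V$ they are entire. With $[u,v]=u'v-uv'$, put
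\[
J(\omega)=[f(\omega),g(\omega)],\qquad S(\omega)=[f(\omega),g(-\omega)] .
\]
Then $n(\omega)$ is the order of the zero of $J$ at $\omega$. We count a zero at the origin too; the vacuum has $J=-2i\omega$. The zeros of $S$ are the TTMs. The function $m=e^{-i\omega x}g$ satisfies
\begin{equation}\label{volterra}
m(\omega,x)=1+\int_x^\infty\frac{e^{2i\omega(t-x)}-1}{2i\omega}V(t)m(\omega,t)\,dt ,
\end{equation}
and
\begin{equation}\label{JSint}
J(\omega)=-2i\omega+\int V(x)m(\omega,x)\,dx,\qquad
S(\omega)=\int V(x)e^{-2i\omega x}m(-\omega,x)\,dx .
\end{equation}
So $J=-2i\omega+O(1)$ for $\im\omega\ge0$, while on $\R$ the function $S$ is square-integrable and tends to $0$. Taking Wronskians gives $S(0)=J(0)$ and
\begin{align}
J(\omega)f(-\omega)&=S(-\omega)f(\omega)-2i\omega\,g(\omega),\label{connect}\\
J(\omega)J(-\omega)&=4\omega^2+S(\omega)S(-\omega).\label{unitary}
\end{align}
The translate $V(x-\tau)$ has data $J$ and $e^{-2i\tau\omega}S$. The mirror image $V(-x)$ has data $J$ and $S(-\omega)$.

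Let $V$ be real. Then $J(-\bar\omega)=\overline{J(\omega)}$, and likewise for $S$. The transmission and reflection amplitudes are $T=-2i\omega/J$ and $R=-S/J$. Apart from a possible simple zero at $0$, the zeros of $J$ in $\im\omega\ge0$ are the NMs $iK_j$. They are simple and finite in number. Define $c_j$ by $f(iK_j)=c_jg(iK_j)$. The data $J,S,c_j$ determine $V$.

\section{Formalism}\label{sec:form}

\subsection{Supersymmetric steps}

In a step, $W'=(\tilde V-V)/2$ and $W^2+\Omega^2=(\tilde V+V)/2$ are integrable. Hence $W$ has limits $W_\pm$ at $\pm\infty$, and $W_\pm^2=-\Omega^2$. The operator $A=\partial_x+W$ maps solutions for $V$ to solutions for $\tilde V$. At frequency $\omega$,
\begin{equation}\label{Afg}
Af=(W_--i\omega)\tilde f,\qquad Ag=(W_++i\omega)\tilde g,\qquad [Au,Av]=(\omega^2-\Omega^2)[u,v].
\end{equation}
Consequently
\begin{equation}\label{JS}
\tilde J=\frac{W_-+i\omega}{W_++i\omega}\,J,\qquad \tilde S=\frac{W_-+i\omega}{W_+-i\omega}\,S .
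\end{equation}
The first formula is that of \cite{LMSWY}, here with complex generators and tails allowed. It shows that every step preserves $J(\omega)J(-\omega)$.

If $W_+=-W_-$, then $\tilde S=-S$. If $W_+=W_-=iz\neq0$, then $\tilde J=J$ and $\tilde S=b_zS$, where
\[
b_z(\omega)=\frac{z+\omega}{z-\omega}.
\]

The identity $\tilde V=-V+2(W^2+\Omega^2)$ also controls the tails. Let $\Phi$ be a nodeless solution for an exponentially decaying $V$. If $\im\Omega>0$, then $W\to W_\pm$ exponentially fast, so \eqref{step} is a step. Indeed, for $g$ this follows from \eqref{volterra}, for a second solution it follows from the formula $g\int^xg^{-2}$, and the left end is similar.

Suppose next that $V$ is superexponential and that $\Phi$ is proportional to one of $f(\pm\Omega)$ and to one of $g(\pm\Omega)$; this is the precise meaning of ``pure''. Then \eqref{volterra} gives $W-W_\pm=O(e^{-c|x|})$ for every $c$, so $\tilde V$ is superexponential. If $V$ vanishes outside $[-a,a]$, so does $\tilde V$.

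\subsection{Generators}

We need four operations. Removal and addition of NMs are classical \cite{DT}. For the use of conjugate pairs of generators see \cite{FMR}.

\begin{lemma}\label{lem:steps}
Let $V$ be real and exponentially decaying. Each of the following chains ends at a real potential.
\begin{enumerate}
\item[(i)] Suppose there are no NMs, and let $z\notin\R$. If $z$ is imaginary, one step multiplies $S$ by $b_z$. Otherwise two steps multiply $S$ by $b_zb_{-\bar z}$. In both cases $J$ is unchanged.
\item[(ii)] If there are no NMs and $J(0)=0$, one step takes $(J,S)$ to $(J,-S)$.
\item[(iii)] If $iK$ is the ground state, one step takes $(J,S)$ to $\big(\frac{\omega+iK}{\omega-iK}J,-S\big)$.
\item[(iv)] If $K>0$ exceeds every $K_j$ and $\mu>0$, the generator $f(iK)+\mu g(iK)$ takes $(J,S)$ to $\big(\frac{\omega-iK}{\omega+iK}J,-S\big)$. The old $c_j$ change sign and the new one equals $\mu$. The reverse of (iii) has this form.
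\end{enumerate}
Suppose $V$ is superexponential. Then (ii) and (iii) are pure, and (i) is pure if $S(z)=0$. Step (iv) is pure if
\begin{equation}\label{pureadd}
J(-iK)=0,\qquad \mu\,S(-iK)=2K .
\end{equation}
The reverse of a pure step (iii) satisfies \eqref{pureadd}.
\end{lemma}

\begin{proof}
By Sturm's theorem, $f(iK)$ and $g(iK)$ are positive whenever $K\ge0$ and $H\ge-K^2$.

(i) Take $\Phi=f(z)$ if $\im z>0$, and $\Phi=g(-z)$ if $\im z<0$. It decays at one end. Since it is not an NM, it grows at the other, so its logarithmic derivative tends to $-iz$ at both. For imaginary $z$ it is positive, and \eqref{JS} applies.

For other $z$ let $\mathcal J=\im(\Phi'\bar\Phi)$. This current tends to $0$ at the decaying end, and $\mathcal J'=-\im(z^2)|\Phi|^2$. So $\mathcal J$ never vanishes. Hence neither $\Phi$ nor $A\bar\Phi=-2i\mathcal J/\Phi$ has a node. By \eqref{Afg}, $A\bar\Phi$ is a multiple of the solution that the same rule assigns to $-\bar z$ for the intermediate potential. Use it as the second generator. The result is the real potential $V-2(\log|\mathcal J|)''$.

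If $S(z)=0$, then $f(z)\propto g(-z)$ and the first step is pure. When $z\ne-\bar z$, the function $b_zS$ still vanishes at $-\bar z$, so the second step is pure too.

(ii) Take $\Phi=f(0)\propto g(0)$. It is positive, and $W\to0$ exponentially by \eqref{volterra}.

(iii) Take $\Phi=f(iK)\propto g(iK)$, for which $W_\pm=\pm K$.

(iv) The generator is positive and $W_\pm=\mp K$. The claims about the constants follow from \eqref{Afg} and $Af(iK)=-\mu Ag(iK)$. The reverse of (iii) is generated by $1/\Phi$, which is positive and grows at both ends, and so has the stated form.

Under \eqref{pureadd}, formula \eqref{connect} shows that the generator in (iv) is proportional to $f(-iK)\propto g(-iK)$. Conversely, suppose (iv) connects two superexponential potentials. As $\tilde J$ is entire, $J(-iK)=0$. Formula \eqref{connect} for $\tilde V$ at $iK$ gives $\mu\tilde S(-iK)+2K=0$. This proves \eqref{pureadd}.
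\end{proof}

\subsection{Removal of normal modes}

Repeating (iii) takes a real $V$ to a potential $V^\circ$ without NMs, with
\begin{equation}\label{Jcirc}
J=J^\circ\prod_j\frac{\omega-iK_j}{\omega+iK_j},\qquad S=\pm S^\circ .
\end{equation}
The modulus $|J|$ on $\R$ determines $J^\circ$. Indeed, the quotient of two candidates is analytic and zero-free in $\im\omega\ge0$, unimodular on $\R$, and tends to $1$ at infinity. So it equals $1$.

For $\im\omega>0$ the operator $X=V(-\partial_x^2-\omega^2)^{-1}$ has Hilbert--Schmidt norm $C_\omega\|V\|_2$. The Jost--Pais formula \cite{Simon} states that
\begin{equation}\label{det}
D_V(\omega):=\det\nolimits_2(1+X)=\frac{J(\omega)}{-2i\omega}\exp\Big(\frac1{2i\omega}\int V\Big).
\end{equation}
In particular $D_V(\omega)$ is continuous in $V$ for the $L^2$ norm. At $\omega=iy$ with $y\to\infty$, the Hilbert--Schmidt norm is $O(y^{-3/2})$ and
\[
\operatorname{tr}X^2=\frac1{4y^2}\iint V(x)V(t)e^{-2y|x-t|}dx\,dt=\frac{\|V\|_2^2+o(1)}{4y^3}.
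\]
Therefore
\[
\log\frac{J(iy)}{2y}=\frac1{2y}\int V-\frac{\|V\|_2^2}{8y^3}+o(y^{-3}),
\]
so $J$ determines $\int V$ and $\|V\|_2$. Inserting \eqref{Jcirc} gives the familiar trace identities
\begin{equation}\label{trace}
\int V=\int V^\circ-4\sum_jK_j,\qquad \|V\|_2^2=\|V^\circ\|_2^2+\frac{16}3\sum_jK_j^3 .
\end{equation}

\section{Infinite Chains}\label{sec:chains}

\subsection{Convergence}

The following criterion is proved in the Appendix.

\begin{lemma}\label{lem:conv}
Let $V_k$ and $\tilde V$ be real, square-integrable, and integrable against $1+x^2$. Suppose they all have the same $J$ and that $c_{j,k}\to\tilde c_j$ for each NM. Suppose also that $S_k=u_k\tilde S$ on $\R$, where $|u_k|=1$ and $u_k\to1$ locally uniformly. Then $V_k\to\tilde V$ in $L^2$.
\end{lemma}

\subsection{Transmission probability}

\begin{proposition}\label{prop:T}
Two real exponentially decaying potentials are SUSY-related if and only if $|\tilde J|=|J|$ on $\R$. In that case one may take $\tau_k=0$ in \eqref{related}.
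\end{proposition}

\begin{proof}
Assume \eqref{related}, and absorb the translations into $V_k$. By \eqref{JS}, $|J_k|=|J|$ on $\R$, so $J_k^\circ=J^\circ$. By \eqref{Jcirc}--\eqref{trace},
\[
D_{V_k}=D_{V^\circ}\prod_j\frac{\omega-iK_{j,k}}{\omega+iK_{j,k}}\,e^{2iK_{j,k}/\omega},
\qquad \sup_k\sum_jK_{j,k}^3<\infty .
\]
On compact subsets of $\re\omega>0$ the logarithm of each factor is $O(K_{j,k}^3)$. A subsequence of the products therefore converges there to an analytic function, unimodular on $(0,\infty)$. Also $D_{V_k}\to D_{\tilde V}$ in the open first quadrant. By continuity $|D_{\tilde V}|=|D_{V^\circ}|$ on $(0,\infty)$, which gives $|\tilde J|=|J|$.

Conversely, let $|\tilde J|=|J|$. Then $\tilde J^\circ=J^\circ$, and $|\tilde S^\circ|=|S^\circ|$ on $\R$ by \eqref{unitary}. Put $U=\tilde S^\circ/S^\circ$, or $U=1$ if $S^\circ\equiv0$. This function is analytic near $\R$, unimodular on $\R$, and satisfies $U(\omega)U(-\omega)=1$. If $U(0)=-1$, then $S(0)=J(0)$ forces $J^\circ(0)=0$, and we apply (ii) to $V^\circ$. So we may assume $U(0)=1$.

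Write $U=e^{i\theta}$ on $\R$, with $\theta$ real, continuous and odd. By Weierstrass's theorem there are polynomials $p_k\to e^{-i\theta/2}$ locally uniformly on $\R$. After symmetrizing, $p_k(-\bar\omega)=\overline{p_k(\omega)}$. For large $k$ we have $p_k(0)\ne0$, and
\[
\frac{p_k(-\omega)}{p_k(\omega)}=\prod_{p_k(z)=0}b_z(\omega)\ \longrightarrow\ U(\omega).
\]
The zeros are symmetric under $z\mapsto-\bar z$, and the real ones cancel from the product. By (i), some chain from $V^\circ$ multiplies $S^\circ$ by this product and preserves $J^\circ$.

Finally, $\tilde V$ is obtained from $\tilde V^\circ$ by steps (iv), with certain parameters $(K_j,\mu_j)$. Append steps with these same parameters to each chain. The resulting $V_k$ have the same $J$ and $c_j$ as $\tilde V$, and Lemma~\ref{lem:conv} applies.
\end{proof}

For superexponential potentials, $|\tilde J|=|J|$ continues to the identity $\tilde J(\omega)\tilde J(-\omega)=J(\omega)J(-\omega)$ on $\C$. Counting zeros gives \eqref{index}. This proves part (a) of the Theorem.

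\section{Wronskians}\label{sec:wron}

\subsection{Growth}

Let $V\in\cV_\rho$ and $y=\max(0,-\im\omega)$. The kernel in \eqref{volterra} is at most $e^{2y(t-x)}/|\omega|$ in modulus. The exponentials telescope on iteration, so
\begin{equation}\label{mbound}
|m(\omega,x)-1|\le\frac{e^{\|V\|_1/|\omega|}}{|\omega|}\int_x^\infty|V(t)|e^{2y(t-x)}dt .
\end{equation}
Let $\rho^*(p)=\sup_{x\ge0}\,(px-\rho(x))$. Then $\int|V|e^{2r|x|}dx\le Ce^{\rho^*(2r)}$, and $\rho^*(p)\ge p-\rho(1)$. Inserting \eqref{mbound} in \eqref{JSint} gives
\begin{equation}\label{growth}
|J(\omega)|+|S(\omega)|+|g(\omega,0)|\le e^{3\rho^*(2r)}\qquad(|\omega|\le r,\ r\text{ large}).
\end{equation}

By convexity, $\rho(x)=\sup_{p\ge0}\,(px-\rho^*(p))$. If $\rho^*(p)\ge e^{\epsilon p}$ for all large $p$, this gives $\rho=O(x\log x)$. If $\rho^*(p)\ge\epsilon p^3$ for all large $p$, it gives $\rho=O(x^{3/2})$. Hence
\begin{equation}\label{dual}
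\eqref{condlog}\ \Longrightarrow\ \liminf_{p\to\infty}\frac{\log\rho^*(p)}p=0,\qquad
\eqref{condairy}\ \Longrightarrow\ \liminf_{p\to\infty}\frac{\rho^*(p)}{p^3}=0 .
\end{equation}

\subsection{Zeros of $J$}

The next lemma takes the place of Hadamard factorization.

\begin{lemma}\label{lem:rational}
Assume \eqref{condlog}. Let $P,\tilde P\not\equiv0$ be entire, real on $\R$, and bounded by $e^{C\rho^*(2r)}$ on $|\omega|\le r$ for large $r$. Suppose $\tilde P/P$ has finitely many zeros and poles and tends to $1$ along $\R$. Then $\tilde P/P$ is rational.
\end{lemma}

\begin{proof}
Write $\tilde P/P=Qe^G$, with $Q$ rational, $G$ entire, and both real on $\R$. Then $G=O(\log|\omega|)$ for large real $\omega$.

By Jensen's formula, the means of $\log|P|$ and $\log|\tilde P|$ over $|\omega|=r\ge1$ are bounded below. So the means of their absolute values are $O(\rho^*(2r))$, and the same holds for $|\re G|$. Schwarz's formula gives $|G|\le C\rho^*(2r)$ on $|\omega|\le r/2$.

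The entire function $G_1=(G-G(0))/\omega$ tends to $0$ along $\R$. By \eqref{dual} it is bounded by $e^{o(r)}$ on a sequence of circles $|\omega|=r\to\infty$. In a half-disc of radius $r$, the arc has harmonic measure $O(1/r)$ at any fixed point. The two-constants theorem therefore gives $|G_1|\le\sup_\R|G_1|$ in both half-planes. By Liouville's theorem $G_1=0$.
\end{proof}

Apply the lemma to $P(\omega)=J(\omega)J(-\omega)$ and its counterpart $\tilde P$. Under \eqref{index} the quotient has no zeros or poles, so it equals $1$. Thus $|\tilde J|=|J|$ on $\R$, and Proposition~\ref{prop:T} shows that \eqref{condlog} is sufficient in part (b).

\subsection{Zeros of $S$}\label{sec:pure}

Now assume \eqref{condairy} and \eqref{index}. Since \eqref{condairy} implies \eqref{condlog}, we have $|\tilde J|=|J|$. As in Proposition~\ref{prop:T}, pass to $V^\circ$ and $\tilde V^\circ$ and arrange $U(0)=1$. These steps are pure. They change $S$ and $\tilde S$ only by signs, so the bound \eqref{growth} on these functions persists. We drop the superscript on $S^\circ$ and $\tilde S^\circ$. If $S\equiv0$, then $V^\circ=\tilde V^\circ$ and we are done, so assume $S\not\equiv0$.

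Let $Z$ be the set of poles of $U=\tilde S/S$, with multiplicity. It consists of nonreal zeros of $S$ and is symmetric under $z\mapsto-\bar z$. Since $U(\omega)U(-\omega)=1$, the zeros of $U$ form $-Z$. By \eqref{dual}, choose $r_k\to\infty$ with $\rho^*(4r_k)=o(r_k^3)$, and let $Z_k=\{z\in Z:|z|\le r_k\}$.

Apply (i) to the points of $Z_k$, one imaginary point or one symmetric pair at a time. At each stage the point used is still a zero of the current $S$, so the chain is pure. It ends at a potential $V_k^\circ$ with data $J^\circ$ and $S\prod_{Z_k}b_z$.

To compare this with $\tilde S$, write
\[
S(\omega)=s\,\omega^l\,e^{q_k(\omega)}\prod_{S(z)=0,\ 0<|z|\le r_k}\Big(1-\frac\omega z\Big)\qquad(|\omega|\le r_k),
\]
where $s\,\omega^l$ is the leading Taylor term and $q_k(0)=0$. The function $e^{q_k}$ extends to an entire function. On $|\omega|=2r_k$ every factor in the product has modulus at least $1$. The maximum principle and \eqref{growth} thus give $\re q_k\le\epsilon_kr_k^3$, with $\epsilon_k\to0$. By Carath\'eodory's inequality, the coefficient of $\omega^\nu$ in $q_k$ has modulus at most $2\epsilon_kr_k^{3-\nu}$. So $q_k$ is a quadratic polynomial plus a remainder that tends to $0$ locally uniformly in $\C$.

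Treat $\tilde S$ in the same way; it has the same leading term. Then
\begin{equation}\label{hk}
U=e^{h_k}\prod_{z\in Z_k}b_z,\qquad h_k=\tilde q_k-q_k .
\end{equation}
Both $U$ and the product are inverted by $\omega\mapsto-\omega$, so $h_k$ is odd. Both are unimodular on $\R$, so $h_k$ is imaginary there. Hence
\[
h_k(\omega)=-2i\tau_k\omega+o(1)
\]
locally uniformly in $\C$, with $\tau_k$ real. The translate $V_k^\circ(\cdot-\tau_k)$ therefore has $S_k=e^{o(1)}\tilde S$.

It remains to restore the NMs $iK_1,\dots,iK_N$ of $\tilde V$, in increasing order. The steps from $\tilde V^\circ$ to $\tilde V$ satisfy \eqref{pureadd}, so
\[
\mu_j=(-1)^{j-1}\,2K_j/\tilde S(-iK_j)>0 .
\]
Starting from $V_k^\circ(\cdot-\tau_k)$, use instead $\mu_{j,k}=(-1)^{j-1}2K_j/S_k(-iK_j)$. These numbers are real and tend to $\mu_j$, so they are positive for large $k$. The successive functions $J$ are the same as for $\tilde V$. Thus \eqref{pureadd} holds and the steps are pure. Lemma~\ref{lem:conv} gives convergence to $\tilde V$. Since translation commutes with steps, \eqref{condairy} is sufficient in part (c).

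\section{Examples}\label{sec:ex}

Both examples rest on the following construction, which is proved in the Appendix.

\begin{lemma}\label{lem:real}
Let $\beta$ be a Schwartz function on $\R$ with $\beta(-\omega)=\overline{\beta(\omega)}$. There is a smooth real potential without NMs, decaying faster than any power, with $S=2i\omega\beta$. Suppose also that $\beta$ is entire and
\begin{equation}\label{betabound}
|\beta(\xi+iy)|\le C(1+|\xi|)^{-3}e^{\psi(|y|)}
\end{equation}
with $\psi$ increasing. Then, for large $|x|$ and all $y\ge0$,
\begin{equation}\label{Vbound}
|V(x)|\le C(1+y)\,e^{\psi(y)-2y|x|}.
\end{equation}
\end{lemma}

\subsection{A potential without modes}\label{sec:nomodes}

Suppose \eqref{condlog} fails, so that $\rho=O(x\log x)$. Define the real entire function
\[
\mathcal E(v)=v\,e^{-v^2/4}\prod_{k\ge1}\Big(1+\frac v{\sqrt{\pi k}}+\frac{v^2}{2\pi k}\Big)e^{-v/\sqrt{\pi k}} .
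\]
The expression $(1+s+s^2/2)e^{-s}$ is $1+O(s^3)$ near $0$, and has modulus at most $e^{C|s|^3}$ everywhere. So the product converges, and $|\mathcal E(v)|\le C|v|e^{C|v|^3}$. The product formula for $\sinh$ gives
\begin{equation}\label{EE}
\mathcal E(v)\mathcal E(-v)=-v^2e^{-v^2/2}\prod_{k\ge1}\Big(1+\frac{v^4}{4\pi^2k^2}\Big)=e^{-v^2}-1 .
\end{equation}

Take a nonzero real odd $h\in C_c^\infty(-\delta,\delta)$ and put $\varphi(\omega)=\int h(t)e^{i\omega t}dt$. Then $\varphi$ is odd and is imaginary on $\R$. Also $|\varphi(\xi+iy)|\le C_N(1+|\xi|)^{-N}e^{\delta|y|}$ for every $N$. Lemma~\ref{lem:real} applies to $\beta=\mathcal E(\varphi)$, with $\psi(y)=Ce^{3\delta y}$. Choosing $y=(3\delta)^{-1}\log|x|$ in \eqref{Vbound} gives
\[
|V(x)|\le\exp\Big(-\frac2{3\delta}|x|\log|x|+O(|x|)\Big).
\]
So $V\in\cV_\rho$ when $\delta$ is small. By \eqref{unitary} and \eqref{EE},
\[
J(\omega)J(-\omega)=4\omega^2e^{-\varphi(\omega)^2}.
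\]

The only zero of $J$ is a simple one at the origin. Thus $V$ has no NMs and no QNMs, and it has exactly the spectrum of the vacuum. But $|J|\not\equiv2|\omega|$ on $\R$. By Proposition~\ref{prop:T}, $V$ is not SUSY-related to the vacuum. This completes part (b).

\subsection{A mirror image that pure chains cannot reach}

Suppose \eqref{condairy} fails, so that $\rho=O(x^{3/2})$. Let $E(v)=\sum_{k\ge0}v^k/\Gamma(1+k/3)$ be the Mittag-Leffler function. Uniformly as $v\to\infty$ \cite{GKMR},
\begin{equation}\label{ML}
E(v)=-\frac1{\Gamma(2/3)\,v}+O(|v|^{-2})+
\begin{cases}3e^{v^3},&|\arg v|\le\pi/4,\\ 0,&\pi/4<|\arg v|\le\pi .\end{cases}
\end{equation}
In particular $|E(v)|\le Ce^{|\re v|^3}$. Apply Lemma~\ref{lem:real} to
\[
\beta(\omega)=e^{-\omega^2}E(-i\delta\omega),\qquad \psi(y)=y^2+\delta^3y^3 .
\]
The choice $y=\delta^{-3/2}|x|^{1/2}$ gives $|V(x)|\le\exp(-\delta^{-3/2}|x|^{3/2}+O(|x|))$. For small $\delta$, both $V$ and $\tilde V(x)=V(-x)$ lie in $\cV_\rho$, and they have the same $J$. We assume \eqref{related} with pure chains and derive a contradiction.

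First we locate the TTMs. By \eqref{ML}, the large zeros of $E$ satisfy $\re v^3=-\log|v|+O(1)$ and $\arg v\to\pm\pi/6$. Also $E$ has order $3$. So the nonzero zeros $z$ of $S$ satisfy
\begin{equation}\label{zeros}
\sum|z|^{-4}<\infty,\qquad \im z^3=O(\log|z|),\qquad \im z\ge|z|/2,
\end{equation}
the last two for large $|z|$.

Next we describe the $V_k$. They are superexponential, and $J_k^\circ=J$. If $iK$ is an NM of $V_k$, then \eqref{Jcirc} forces $J(-iK)=0$, so $K$ is bounded below independently of $k$. But $\|V_k\|_2\to\|V\|_2$. By \eqref{trace}, $V_k$ has no NMs for large $k$, and then $J_k=J$.

By \eqref{JS}, $S_k/S$ is a product of signs and factors $b_z$. Hence $S_k/S=\pm\prod_{Z_k}b_z$, where $Z_k$ is its set of poles. As $S_k$ is entire and $V_k$ is real, $Z_k$ consists of nonreal zeros of $S$ and is symmetric under $z\mapsto-\bar z$. Thus $\sum_{Z_k}1/z$ is imaginary, and some translate of $V_k$ has data $J$ and $\pm\Pi_kS$, where
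\[
\Pi_k(\omega)=\prod_{z\in Z_k}b_z(\omega)e^{-2\omega/z}.
\]

Pass to a subsequence along which the sign is constant and the multiplicity in $Z_k$ of each point stabilizes. Call the limiting set $Z$. For $|\omega|\le|z|/2$,
\[
\log\big(b_z(\omega)e^{-2\omega/z}\big)=\tfrac23\,\omega^3z^{-3}+O(|\omega/z|^5).
\]
The same estimate holds throughout a thin strip about $\R$, since by \eqref{zeros} $\log b_z$ is bounded there uniformly in $z$. In a symmetric sum only $\im z^{-3}=O(|z|^{-5})$ survives from the cubic terms. So $\Pi_k$ converges, locally uniformly away from the nonreal zeros of $S$, to the corresponding product $\Pi$ over $Z$, taken in symmetric pairs. In the strip, $|\log\Pi|\le C(1+|\omega|)^5$.

On $\R$ the function $\Pi$ is unimodular, and by Cauchy's estimates its derivatives grow at most polynomially. Hence $\pm\Pi\beta$ is a Schwartz function, and Lemma~\ref{lem:real} assigns to it a potential $V_\infty$. This has the same $J$ as $V$, because the construction in the Appendix obtains $J$ from $|\beta|$. By Lemma~\ref{lem:conv}, translates of $V_k$ converge to $V_\infty$. Other translates converge to $\tilde V\ne0$, so the relative shifts are bounded and $\tilde V$ is a translate of $V_\infty$. For some real $\tau$, therefore,
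\[
S(-\omega)/S(\omega)=\pm e^{i\tau\omega}\Pi(\omega)
\]
on $\R$, and hence on $\C$.

Evaluate this at $\omega=iy\zeta^j$, where $\zeta=e^{2\pi i/3}$ and $j=0,1,2$, and multiply. The linear exponentials cancel, leaving
\[
\prod_{j=0}^2\left|\frac{E(-\delta y\zeta^j)}{E(\delta y\zeta^j)}\right|=\prod_{z\in Z}\left|\frac{z^3-iy^3}{z^3+iy^3}\right| .
\]
As $y\to+\infty$, the logarithm of the left side is $-\delta^3y^3+O(\log y)$ by \eqref{ML}. On the right, $|z^3\mp iy^3|^2=|z|^6+y^6\mp2y^3\im z^3$. By \eqref{zeros} and dominated convergence, the logarithm of the right side has modulus at most
\[
Cy^3\sum_{z\in Z}\frac{|\im z^3|}{|z|^6+y^6}=o(y^3).
\]
This contradiction completes part (c), and the proof of the Theorem.

\section{Discussion}\label{sec:disc}

\subsection{Summary}

The transmission probability is a complete invariant of SUSY. Condition \eqref{condlog} says exactly when the spectrum determines this invariant. Condition \eqref{condairy} says exactly when the remaining freedom, the phase of $S$, is exhausted by pure steps and translations. In the range between the two, generators that are not modes must in general be admitted.

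\begin{corollary}
Under \eqref{condlog}, every nonzero $V\in\cV_\rho$ has infinitely many QNMs. Otherwise some nonzero $V\in\cV_\rho$ has none.
\end{corollary}

\begin{proof}
The second statement is Section~\ref{sec:nomodes}. For the first, suppose $J$ has finitely many zeros. Comparing with the vacuum in Lemma~\ref{lem:rational} shows that $J(\omega)J(-\omega)$ is a polynomial. So is $S(\omega)S(-\omega)$, which tends to $0$ along $\R$. Thus $S\equiv0$. By \eqref{unitary} there are no NMs, and so $V=0$.
\end{proof}

\subsection{Inversion}

On the half-line $x>0$ with a node at $0$, the spectrum is the zero set of $g_0(\omega)=g(\omega,0)$. The known uniqueness theorems \cite{KorHalf,BKW,MSW} extend to the following sharp form.

\begin{proposition}
The half-line spectrum, with multiplicities, determines the potential within the restrictions of $\cV_\rho$ to $x>0$ if and only if \eqref{condlog} holds.
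\end{proposition}

\begin{proof}
Assume \eqref{condlog}, and let $g_0,\tilde g_0$ have the same zeros. Both tend to $1$ at infinity in $\im\omega\ge0$. Lemma~\ref{lem:rational}, applied to $g_0(\omega)g_0(-\omega)$, gives $|\tilde g_0|=|g_0|$ on $\R$. The maximum principle, applied to the quotient and its inverse, gives $\tilde g_0=g_0$.

Now $g_0$ determines the scattering function $\Sigma(\omega)=g_0(-\omega)/g_0(\omega)$ and the NMs. It also determines their norms,
\[
\int_0^\infty g(iK,x)^2dx=-i\,\partial_\omega g_0(iK)/g_0(-iK).
\]
By Marchenko's uniqueness theorem \cite{Marchenko}, these data determine $V$.

If \eqref{condlog} fails, take $\Sigma=e^{\varphi}$ with $\varphi$ as in Section~\ref{sec:nomodes}. On $\R$ we have $\Sigma(-\omega)=\overline{\Sigma(\omega)}=1/\Sigma(\omega)$. Moreover $1-\Sigma$ is Schwartz, $\Sigma(0)=1$, and the winding number is zero. By Marchenko's characterization theorem \cite{Marchenko}, such a $\Sigma$ is the scattering function of a smooth real potential whose $g_0$ has no zeros in $\im\omega\ge0$. This potential is nonzero. It is given by \eqref{march} with $R$ replaced by $1-\Sigma$.

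The function $1-\Sigma$ obeys \eqref{betabound} with $\psi=Ce^{\delta y}$. The proof of \eqref{Vbound} therefore puts the potential in the required class when $\delta$ is small. Since $g_0(-\omega)=e^{\varphi(\omega)}g_0(\omega)$ on $\C$, its spectrum is empty, like that of $V=0$.
\end{proof}

In particular, decay faster than every exponential is not enough for uniqueness.

\subsection{Total-transmission modes}

Under \eqref{condairy} and \eqref{index}, a finite pure chain and a translation suffice exactly when the set $Z$ of Section~\ref{sec:pure} is finite. Indeed, a finite chain multiplies $S$ by a rational function. Conversely, if $Z$ is finite, then $h_k$ in \eqref{hk} is eventually independent of $k$ and hence linear.

For finite support, the pure chains never enlarge the interval that carries $V$. If $\tilde V\ne0$, the $\tau_k$ are therefore bounded, and a single translation suffices.

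Even then, complex generators and limits are needed. Let $V=2+x$ on $[-1,1]$ and $V=0$ elsewhere. Since $V\ge0$, formulas \eqref{volterra} and \eqref{JSint} give $S>0$ on the imaginary axis. So the transformations of \cite{LMSWY} can only change the sign of $S$. The same formulas and the Riemann--Lebesgue lemma give
\[
2i\omega S(\omega)=e^{2i\omega}-3e^{-2i\omega}+o(1)
\]
as $\omega\to\infty$ in horizontal strips. By Rouch\'e's theorem there are TTMs $z$ near $\pi k/2-(i/4)\log3$ for all large $|k|$, and $S(-z)\neq0$ at these points. No finite chain reaches a translate of $V(-x)$, but by the Theorem a limit of pure chains does.

\subsection{Tails}

Exponential tails lie below the threshold \eqref{condlog}. The converse nevertheless survives for the special tails considered in \cite{LMSWY},
\begin{equation}\label{series}
V(x)=\sum_{k\ge1}v_k^\pm e^{-k\lambda_\pm|x|}\qquad(\pm x\ge a),
\end{equation}
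with $\lambda_\pm>0$ and the series absolutely convergent at $|x|=a$. Here $J$ is meromorphic, and its poles count negatively in $n(\omega)$.

\begin{proposition}
Two real potentials of the form \eqref{series} are SUSY-related if and only if they satisfy \eqref{index}.
\end{proposition}

\begin{proof}
At the right end, drop the label $+$ and write $g=e^{i\omega x}\sum_{k\ge0}d_ke^{-k\lambda(x-a)}$ with $d_0=1$. Then
\[
k\lambda(k\lambda-2i\omega)\,d_k=\sum_{l=1}^kv_le^{-l\lambda a}d_{k-l}.
\]
Outside the discs of radius $\lambda/8$ about the points $-ik\lambda/2$, this gives $|d_k|\le(C/k)\max_{l<k}|d_l|$. So the $d_k$ are uniformly bounded there, and they have at most simple poles at the centres. By the maximum principle, $g$ and $g'$ at $x=a+1$ become entire of exponential type after multiplication by $\sinh(2\pi\omega/\lambda)$. The same holds for $f$ at the left end, and propagation across $[-a-1,a+1]$ preserves exponential type.

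Thus $J$ is a quotient of entire functions of exponential type. Under \eqref{index}, the function $\tilde J(\omega)\tilde J(-\omega)/[J(\omega)J(-\omega)]$ is entire, zero-free, even and of order at most $1$. So it is constant, and its limit along $\R$ is $1$. Hence \eqref{index} is equivalent to $|\tilde J|=|J|$ on $\R$, and Proposition~\ref{prop:T} applies.
\end{proof}

Power-law tails, such as that of the Schwarzschild potential, are not covered here.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\section{The Marchenko equation}

Let $V$ be real with $\int(1+x^2)|V|dx<\infty$, and put
\[
F(s)=\frac1{2\pi}\int R(\omega)e^{i\omega s}d\omega+\sum_j\gamma_je^{-K_js},\qquad
\gamma_j=\|g(iK_j)\|_2^{-2}=-\frac{2iK_jc_j}{\partial_\omega J(iK_j)} .
\]
We use the following facts \cite{DT,Marchenko}. Let $\mathsf F_x$ be the operator with kernel $F(s+t)$ on $L^2(x,\infty)$. Then $1+\mathsf F_x$ is invertible, and the solution of
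\begin{equation}\label{march}
B(x,t)+F(x+t)+\int_x^\infty B(x,s)F(s+t)\,ds=0\qquad(t\ge x)
\end{equation}
satisfies $2B(x,x)=\int_x^\infty V$.

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
We have $|\tilde R|\le\min(1,|\tilde S|/2|\omega|)$. So $\tilde R$ lies in $L^1\cap L^2$ and vanishes at infinity. Hence $R_k=u_k\tilde R\to\tilde R$ in $L^1$, in $L^2$ and uniformly. Also $\gamma_{j,k}\to\tilde\gamma_j$.

Fix $x$. It follows that $F_k\to\tilde F$ pointwise and in $L^2(2x,\infty)$, and that $\mathsf F_{k,x}\to\tilde{\mathsf F}_x$ in operator norm. Therefore $B_k(x,\cdot)\to\tilde B(x,\cdot)$ in $L^2$. Setting $t=x$ in \eqref{march} gives $\int_x^\infty V_k\to\int_x^\infty\tilde V$.

Since $J$ determines the norm, $\|V_k\|_2=\|\tilde V\|_2$. So $V_k\to\tilde V$ weakly in $L^2$, and equality of the norms makes the convergence strong.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
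For $\im\omega>0$ put
\[
T(\omega)=\exp\Big(-\frac1{2\pi i}\int\frac{\log(1+|\beta(\xi)|^2)}{\xi-\omega}\,d\xi\Big).
\]
Then $0<c\le|T|\le1$ and $T=1+O(1/\omega)$. On $\R$ the function $T$ is smooth with bounded derivatives, and $|T|^{-2}=1+|\beta|^2$. Take $R=\beta T$ and $R_-(\omega)=-\beta(-\omega)T(\omega)$ as right and left reflection amplitudes. They are Schwartz functions, and the scattering matrix is unitary and is conjugated by $\omega\mapsto-\omega$.

By the characterization theorem of \cite{DT}, data with these properties belong to a real potential without NMs and with $\int(1+x^2)|V|dx<\infty$. It has $S=-RJ=2i\omega\beta$. It is smooth because $F$ is Schwartz.

Let $\eta(s)=\sup_{t\ge s}(|F(t)|+|F'(t)|)$, and take $x$ so large that $\int_{2x}^\infty\eta\le\frac12$. The function $u(x,t)=B(x,x+t)$ solves
\[
u(x,t)+F(2x+t)+\int_0^\infty u(x,s)F(2x+s+t)\,ds=0\qquad(t\ge0).
\]
Hence $\sup_t|u|\le2\eta(2x)$. Differentiating in $x$ gives $\sup_t|\partial_xu|\le8\eta(2x)$. Thus $|V(x)|\le16\,\eta(2x)$, which decays faster than any power.

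Under \eqref{betabound}, move the contour in the integral for $F$ to $\im\omega=y$. Since $|T|\le1$ there, $\eta(s)\le C(1+y)e^{\psi(y)-ys}$. This proves \eqref{Vbound} at the right end. The same argument with $R_-$ proves it at the left end.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LMSWY} P.~T.~Leung, A.~Maassen van den Brink, W.~M.~Suen, C.~W.~Wong and K.~Young, \emph{SUSY transformations for quasinormal modes of open systems}, arXiv:math-ph/0011037.
\bibitem{Zworski} M.~Zworski, \emph{A remark on isopolar potentials}, SIAM J. Math. Anal. \textbf{32}, 1324 (2001).
\bibitem{KorLine} E.~Korotyaev, \emph{Inverse resonance scattering on the real line}, Inverse Problems \textbf{21}, 325 (2005).
\bibitem{Bledsoe} M.~Bledsoe, \emph{Stability of the inverse resonance problem on the line}, arXiv:1201.1856.
\bibitem{KorHalf} E.~Korotyaev, \emph{Inverse resonance scattering on the half line}, Asymptot. Anal. \textbf{37}, 215 (2004).
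\bibitem{BKW} B.~M.~Brown, I.~Knowles and R.~Weikard, \emph{On the inverse resonance problem}, J. London Math. Soc. \textbf{68}, 383 (2003).
\bibitem{MSW} M.~Marletta, R.~Shterenberg and R.~Weikard, \emph{On the inverse resonance problem for Schr\"odinger operators}, arXiv:0905.0171. The argument for tails $O(e^{-x^p})$ is described in its introduction.
\bibitem{McKean} H.~P.~McKean, \emph{Geometry of KdV (1): Addition and the unimodular spectral classes}, Rev. Mat. Iberoam. \textbf{2}, 235 (1986); \emph{Geometry of KdV (2): Three examples}, J. Stat. Phys. \textbf{46}, 1115 (1987).
\bibitem{Walther} A.~Walther, \emph{The question of phase retrieval in optics}, Opt. Acta \textbf{10}, 41 (1963).
\bibitem{JKP} P.~Jaming, K.~Kellay and R.~Perez III, \emph{Phase retrieval for wide-band signals}, arXiv:1905.04095.
\bibitem{Ostrovskii} I.~V.~Ostrovskii, \emph{Generalization of the Titchmarsh convolution theorem and the complex-valued measures uniquely determined by their restrictions to a half-line}, Lecture Notes in Math. \textbf{1155}, 256 (1985).
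\bibitem{EKPV} L.~Escauriaza, C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{On uniqueness properties of solutions of the $k$-generalized KdV equations}, J. Funct. Anal. \textbf{244}, 504 (2007).
\bibitem{DT} P.~Deift and E.~Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. \textbf{32}, 121 (1979).
\bibitem{Marchenko} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications} (Birkh\"auser, 1986), Chapter 3.
\bibitem{FMR} D.~J.~Fern\'andez C., R.~Mu\~noz and A.~Ramos, \emph{Second order SUSY transformations with `complex energies'}, arXiv:quant-ph/0212026.
\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (Amer. Math. Soc., 2005), Chapters 5 and 9.
\bibitem{GKMR} R.~Gorenflo, A.~A.~Kilbas, F.~Mainardi and S.~V.~Rogosin, \emph{Mittag-Leffler Functions, Related Topics and Applications} (Springer, 2014), Chapters 3 and 4.
\end{thebibliography}

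\end{document}
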